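\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Finite-dimensional reduction without spectral gaps\\ in plate models with strong damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
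We ask whether the dynamics on the global attractor of a strongly damped plate is that of an ordinary differential equation. For structural and fractional damping we prove that it is, with no spectral gap condition. The attractor lies on a $C^1$ graph over finitely many modes, and these modes solve a closed $C^1$ system. The result covers hinged von Karman and Berger plates of arbitrary smooth shape under arbitrary loads. If the equilibria are hyperbolic, the image of the attractor is an attractor of the reduced system. For Kelvin--Voigt damping the answer is negative. For a generic load in an open set, the attractor of the Berger plate has finite fractal dimension but lies on no finite-dimensional $C^1$ manifold or Lipschitz graph. We also obtain the reduction for scalar reaction--diffusion equations with analytic nonlinearity in every smooth bounded domain, in any dimension.
\end{abstract}

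\section{Introduction}

In a separable Hilbert space $H$ we consider the equation
\begin{equation}\label{eq}
u_{tt}+\gamma\cA^\theta u_t+G(u,u_t)+\cA u+F(u)=0,
\end{equation}
which is an abstract form of several damped plate models. Chueshov and Kolbasin \cite{CK} showed that equations of this kind have global attractors of finite fractal dimension for all $0<\theta\le1$. Our aim is to decide whether the motion on the attractor is governed by finitely many ordinary differential equations. The positive results use the following hypotheses.

\begin{assumption}\label{A1}{\rm
\begin{enumerate}
\item[{\bf (A)}] $\cA$ is a positive self-adjoint operator with an orthonormal basis of eigenvectors,
\[
\cA e_k=\lambda_ke_k,\qquad 0<\lambda_1\le\lambda_2\le\cdots,\qquad \lambda_k\ge ck^2\quad(c>0).
\]
We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and the product in $H$, and $H_s$ for the scale of spaces with norms $|\cdot|_s=|\cA^{s/2}\cdot|$. The phase space is $\cH=H_1\times H$. Its norm, and also operator norms, are denoted by $\|\cdot\|$. The orthoprojector onto the span of $e_1,\dots,e_N$ is $P_N$, and $Q_N=I-P_N$. Both act on $\cH$ componentwise.
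\item[{\bf (D)}] $\gamma>0$ and $1/2\le\theta<1$, with $\gamma\ne2$ if $\theta=1/2$. The lower order damping satisfies $G(u,0)=0$ and $(G(u,v),v)\ge0$.
\item[{\bf (F)}] $F=\Pi'$ with $\Pi\in C^2(H_1)$. For some $0<\eps<1-\theta$ the mapping
\[
f(y)=F(u)+G(u,v),\qquad y=(u;v),
\]
is $C^1$ from $X=H_{1+\eps}\times H_{1-\eps}$ into $H$. Each $f'(y)$ extends to $\cH$, and $y\mapsto f'(y)$ is continuous from $X$ into $\cL(\cH,H)$.
\item[{\bf (L)}] Let $V(u)=\frac12|u|_1^2+\Pi(u)$. For each solution $\phi\in H_{2-\theta}$ of $\cA\phi+F(\phi)=0$ there are $\vartheta\in(0,1/2]$ and $C$ such that
\begin{equation}\label{LS}
|V(u)-V(\phi)|^{1-\vartheta}\le C|\cA u+F(u)|_{-1}\quad\mbox{for $u$ near $\phi$ in $H_1$.}
\end{equation}
\end{enumerate}}
\end{assumption}

\begin{remark}\label{rem}{\rm
Inequality (\ref{LS}) holds with $\vartheta=1/2$, by Taylor's formula, if $\phi$ is {\em hyperbolic}, that is, if $\cA+F'(\phi)$ has trivial kernel. If $\Pi$ is real analytic on $H_1$, it holds at every $\phi$ as above. This is the {\L}ojasiewicz--Simon inequality for an analytic functional with Fredholm Hessian \cite{Simon,Chill}. Thus in the analytic case nothing is assumed about the set of equilibria. Condition (A) concerns only the mean density of the spectrum and does not require large gaps.}
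\end{remark}

The models we have in mind are the hinged plates of \cite{CK}.
\begin{itemize}
\item $H=L_2(\Omega)$, where $\Omega\subset\R^2$ is a smooth bounded domain, and $\cA=L^2$, where $L=-\Delta$ with the Dirichlet condition. The eigenvalues of $L$ are $\mu_k=\lambda_k^{1/2}$.
\item The main damping term is $-\gamma\Delta u_t$ for $\theta=1/2$ (structural damping) and $\gamma\Delta^2u_t$ for $\theta=1$ (Kelvin--Voigt damping). We add a friction $G(u,u_t)=\sigma(u)u_t$ with $0\le\sigma\in C^1(\R)$.
\item For a load $p\in L_2(\Omega)$, the force is one of the following.
\begin{itemize}
\item[(a)] {\sl Kirchhoff model:} $F(u)=-\kappa\,{\rm div}\{|\nabla u|^q\nabla u-\mu|\nabla u|^r\nabla u\}+\varphi(u)-p$. Here $\kappa\ge0$, $\mu\in\R$, $q>r\ge0$, and $\liminf_{|s|\to\infty}\varphi(s)/s>-\mu_1^2$.
\item[(b)] {\sl Von Karman model:} $F(u)=-[u,v(u)+F_0]-p$. Here $F_0\in H^4(\Omega)$, $[u,w]=u_{x_1x_1}w_{x_2x_2}+u_{x_2x_2}w_{x_1x_1}-2u_{x_1x_2}w_{x_1x_2}$, and $v(u)\in H_0^2(\Omega)$ solves $\Delta^2v=-[u,u]$.
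\item[(c)] {\sl Berger model:} $F(u)=(\kappa(Lu,u)-\Gamma)Lu-p$, with $\kappa>0$ and $\Gamma\in\R$.
\end{itemize}
\end{itemize}

Finiteness of the fractal dimension is now known for many damped second order equations, see \cite{CK,CLbook,Ch12,SZ,LN}. It yields linear coordinates on the attractor with a H\"older continuous inverse \cite{HK}. The vector field in these coordinates is then only H\"older, so it need not determine the motion. This defect cannot be removed in general: there are parabolic equations with finite-dimensional attractors on which no finite rank projection has a Lipschitz inverse \cite{EKZ,KZ}.

The usual way to a true reduction is an inertial manifold \cite{FST,Zelik}, whose construction needs large gaps in the spectrum. For von Karman plates this was done by Chueshov and Lasiecka \cite{CL02}, who verified the gap condition for rectangular plates. Whether the gaps $\mu_{k+1}-\mu_k$ are unbounded for a general planar domain is not known. Spatial averaging \cite{MS} is also tied to special domains. Romanov \cite{Rom00,Rom01} studied the weaker property that the flow on the attractor is given by a Lipschitz ODE. He found criteria for it and proved it for scalar parabolic equations on an interval; see \cite{Kos} for a result on the three-dimensional torus. For weakly damped waves, Mora and Sol\`a-Morales \cite{MSM} found attractors which lie on no finite-dimensional invariant $C^1$ manifold.

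We show that the gradient structure can take the place of the spectral gap. Theorem~\ref{th1} reduces the dynamics on the attractor of (\ref{eq}) to a $C^1$ system of ODEs, and Theorem~\ref{th2} shows that the reduction is stable when the equilibria are hyperbolic. To our knowledge this is the first such reduction for plates of general shape. Theorem~\ref{th3} shows that the condition $\theta<1$ is sharp. The counterexample is the Berger equation itself. Theorem~\ref{th4} gives the reduction for reaction--diffusion equations in any dimension.

Our manifold contains the attractor, but we do not claim that it is invariant away from it. Unlike \cite{CK}, we take the principal part of the damping independent of the state. We do not treat $\theta<1/2$ or the critically damped case $\theta=1/2$, $\gamma=2$.

The proof combines three facts. Trajectories on the attractor have uniformly bounded length, so the equation for the difference of two of them has almost constant coefficients on each of a bounded number of time intervals. For frozen coefficients the resolvent is bounded on suitable vertical lines arbitrarily far to the left, with a bound that does not deteriorate. Here we use the determinant technique of Markus and Matsaev, see \cite{Markus}. Finally, such bounds limit the rate of decay on each interval, by weighted estimates of the type introduced by Lax \cite{Lax} and Agmon and Nirenberg \cite{AN63}. The line may change from one interval to the next, so no common gap is needed.

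Section~\ref{s2} recalls the existence of the attractor and bounds the length of its trajectories. The results are stated in Section~\ref{s3} and proved in Section~\ref{s4}. Section~\ref{s5} contains the applications.

\section{Preliminaries}\label{s2}
\subsection{The attractor}
A {\em trajectory} is a function $y=(u;u_t)\in C(\R;\cH)$ such that $u$ solves (\ref{eq}) in the sense of distributions. We call a set $\Ac$ {\em admissible} if it is compact in $\cH$, bounded in $H_{2-\theta}\times H_1$, and is a union of trajectories. Global attractors are the main example.

\begin{theorem}[{\cite[Theorems 2.1, 3.1 and Section 5.1]{CK}}]\label{thCK}
For the plate models above, with $\gamma>0$ and $0<\theta\le1$, equation (\ref{eq}) generates a dynamical system in $\cH$. It has a compact global attractor, which is the union of all bounded trajectories. This attractor has finite fractal dimension and is bounded in $H_{2-\theta}\times H_1$.
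\end{theorem}
The operator $\gamma\cA^\theta v+\sigma(u)v$ meets the damping hypotheses of \cite{CK} because $\sigma\ge0$ is locally Lipschitz and $H_{1-\delta}\subset C(\overline\Omega)$ for $\delta<1/2$.

Let Assumption~\ref{A1} hold and let $\Ac$ be admissible. Then $\Ac$ is compact in $X$. Hence the norms of $X$, of $\cH$ and of $H\times H_{-1}$ give uniformly equivalent metrics on $\Ac$. We denote the last norm by $\|\cdot\|_w$, and the set of equilibria in $\Ac$ by $\cN$.

\subsection{Length of trajectories}
The next lemma is a uniform version of the convergence argument of Haraux and Jendoubi \cite{HJ}.

\begin{lemma}\label{len}
There is a continuous function $\Lambda$ on $\Ac$, taking finitely many values on $\cN$, such that every trajectory in $\Ac$ satisfies
\begin{equation}\label{length}
\int_{t'}^t\|y_t\|_w\,d\tau\le\Lambda(y(t'))-\Lambda(y(t)),\qquad t'\le t.
\end{equation}
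In particular the limits $y(\pm\infty)$ exist and belong to $\cN$.
\end{lemma}
\begin{proof}
For $y=(u;v)\in\Ac$ put $g=\cA u+F(u)$, $\varrho=|v|_\theta+|g|_{-1}$ and
\[
U(y)=\tfrac12|v|^2+V(u)+\delta(\cA^{-1}g,v).
\]
By (D) and (F), on $\Ac$ we have $|G(u,v)|\le C|v|$, and $F'(u)$ is symmetric and uniformly bounded from $H_1$ to $H$. Along a trajectory,
\[
\frac d{dt}(\cA^{-1}g,v)=|v|^2+(v,F'(u)\cA^{-1}v)-|g|_{-1}^2-(\cA^{-1}g,\gamma\cA^\theta v+G)\le C|v|_\theta^2-\tfrac12|g|_{-1}^2 .
\]
The derivative of $\frac12|v|^2+V(u)$ is at most $-\gamma|v|_\theta^2$. So for small $\delta$ we get $\frac d{dt}U\le-c\varrho^2$. The equation also gives $\|y_t\|_w\le C\varrho$.

By (\ref{LS}), $V$ is locally constant on the compact set $\cN$, so its values there form a finite set $\Sigma$. For some $\vartheta\in(0,1/2]$ we have
\[
{\rm dist}(U,\Sigma)^{1-\vartheta}\le C\varrho\quad\mbox{on }\Ac .
\]
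Near $\cN$ this follows from (\ref{LS}) and a finite covering. Away from $\cN$ it holds because $\varrho$ is bounded below. Let $\Psi(\xi)=\int_0^\xi{\rm dist}(\xi',\Sigma)^{\vartheta-1}d\xi'$. Then $\Psi(U)$ is nonincreasing in time, and $-\frac d{dt}\Psi(U)\ge c\varrho$ for almost all $t$ with $U\notin\Sigma$. For almost all $t$ with $U\in\Sigma$ we have $\frac d{dt}U=0$, hence $\varrho=0$. Thus a large multiple of $\Psi(U)$ satisfies (\ref{length}). The limits are equilibria since $\varrho$ is integrable on $\R$.
\end{proof}

\section{Main results}\label{s3}

\begin{theorem}\label{th1}
Let Assumption~\ref{A1} hold and let $\Ac$ be an admissible set for (\ref{eq}).
\begin{enumerate}
\item[{\bf (1)}] There are $C,\beta$ such that any two trajectories in $\Ac$ satisfy
\[
\|y_1(t')-y_2(t')\|\le Ce^{\beta|t-t'|}\|y_1(t)-y_2(t)\|,\qquad t,t'\in\R.
\]
\item[{\bf (2)}] There is $C$ such that for all $N$ and all $y_1,y_2\in\Ac$
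\[
\|Q_N(y_1-y_2)\|\le C\lambda_{N+1}^{\theta-1}\|y_1-y_2\|.
\]
Hence $P_N$ is bi-Lipschitz on $\Ac$ for all large $N$.
\item[{\bf (3)}] For all large $N$ the set $\Ac$ lies on the graph of a compactly supported $C^1$ mapping $\Phi_N:P_N\cH\to Q_N\cH$.
\item[{\bf (4)}] For all large $N$ there is a compactly supported $C^1$ mapping $f_N:P_N\cH\to P_NH$ such that $P_N$ conjugates the flow on $\Ac$ with the flow on $P_N\Ac$ of the system
\begin{equation}\label{ode}
x_{tt}+\gamma\cA^\theta x_t+\cA x+f_N(x;x_t)=0,\qquad x\in P_NH\simeq\R^N.
\end{equation}
\item[{\bf (5)}] For each $0<\eta<2-2\theta$ there is $\eps_0>0$ with the following property. Let $l_1,\dots,l_n$ be bounded linear functionals on $H_\eta$ with completeness defect at most $\eps_0$, that is, $|w|\le\eps_0|w|_\eta$ on their common kernel. Then
\[
\|y_1-y_2\|\le C\max_j\big(|l_j(u_1-u_2)|+|l_j(v_1-v_2)|\big),\qquad y_i=(u_i;v_i)\in\Ac .
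\]
\end{enumerate}
\end{theorem}
The determining functionals of \cite{CK} have to be observed as $t\to\infty$. By (5), on the attractor a single instant is enough, and the reconstruction is Lipschitz stable. For plates with $\theta<3/4$ one can use the values at any sufficiently dense finite set of nodes.

\begin{theorem}\label{th2}
Assume in addition that $f\in C^1(\cH,H)$, that $\Ac$ is the global attractor of (\ref{eq}), and that all equilibria are hyperbolic. Then for all large $N$ the mapping $f_N$ can be chosen so that $P_N\Ac$ uniformly attracts one of its neighbourhoods under the flow of (\ref{ode}).
\end{theorem}

For $\theta=1$ the situation is different. Consider the Berger plate with Kelvin--Voigt damping,
\begin{equation}\label{KV}
u_{tt}+\gamma\Delta^2u_t+\Delta^2u+\Big(\Gamma-\kappa\int_\Omega|\nabla u|^2dx\Big)\Delta u=p,\qquad u|_{\partial\Omega}=\Delta u|_{\partial\Omega}=0.
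\end{equation}
Its potential is a polynomial, and its attractor $\Ac_p$ has finite fractal dimension by Theorem~\ref{thCK}.

\begin{theorem}\label{th3}
For every smooth bounded domain $\Omega\subset\R^2$ and every $\kappa>0$ there are $\Gamma$ and $\gamma_0$ with the following property. For each $\gamma\ge\gamma_0$ there is a nonempty open set $\mathcal O\subset L_2(\Omega)$ such that, if $p\in\mathcal O$ is not a finite combination of the $e_k$, then $\Ac_p$ contains an equilibrium $e$ and points $y_n\ne e$ with
\begin{equation}\label{weak}
y_n\to e,\qquad \frac{y_n-e}{\|y_n-e\|}\rightharpoonup0\quad\mbox{weakly in }\cH.
\end{equation}
Consequently no differentiable mapping of $\cH$ into a finite-dimensional space is bi-Lipschitz on $\Ac_p$. The attractor lies on no finite-dimensional $C^1$ submanifold of $\cH$ and on no Lipschitz graph over a finite-dimensional subspace. In particular, (\ref{KV}) has no inertial manifold of either form.
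\end{theorem}

\section{Proofs}\label{s4}
Let $\cG(z;w)=(w;-\cA z-\gamma\cA^\theta w)$. This operator generates a contraction semigroup in $\cH$. The difference $Z=y_1-y_2$ of two trajectories in $\Ac$ is a mild solution of
\begin{equation}\label{lin}
Z_t=\cG Z-(0;B(t)Z),
\end{equation}
where
\begin{equation}\label{B}
B(t)=B(y_1(t),y_2(t)),\qquad B(y_1,y_2)=\int_0^1f'(y_2+\xi(y_1-y_2))\,d\xi .
\end{equation}
By (F), $B(\cdot,\cdot)$ is continuous from $\Ac\times\Ac$ into $\cL(\cH,H)$. Let $R\ge1$ bound its norm. We study all solutions of (\ref{lin}), and we allow $y_1=y_2$ in (\ref{B}). Every solution satisfies
\begin{equation}\label{fwd}
\|Z(t)\|\le e^{R(t-t')}\|Z(t')\|,\qquad t'\le t.
\end{equation}
The main task is to prove an inequality in the opposite direction.

\subsection{Frozen coefficients}
In this subsection the spaces are complexified. Put $\omega_k=\lambda_k^{1/2}$ and
\[
p_k(s)=s^2+\gamma\omega_k^{2\theta}s+\omega_k^2=(s+a_k)(s+b_k),\qquad |a_k|\le\omega_k\le|b_k|.
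\]
We call $a_k$ and $b_k$ the roots of the mode $k$. By (D) there is $k_0$ such that for $k\ge k_0$
\begin{equation}\label{roots}
\re a_k\asymp|a_k|\asymp\omega_k^{2-2\theta},\qquad \re b_k\asymp|b_k|\asymp|b_k-a_k|\asymp\omega_k^{2\theta}.
\end{equation}
This is where $\gamma=2$ must be excluded when $\theta=1/2$.

Let $\cR(s)=(s-\cG)^{-1}$ and define $W(s):H\to\cH$ by $W(s)g=\cR(s)(0;g)$. In the orthonormal coordinates $(\omega_kz_k;w_k)$ of the $k$th mode, $\cR(s)$ is the matrix
\[
\frac1{p_k(s)}\begin{pmatrix}s+a_k+b_k&\omega_k\\-\omega_k&s\end{pmatrix}.
\]
The vectors $W(s)e_k$ are orthogonal and have norms $W_k(s)=(\omega_k^2+|s|^2)^{1/2}/|p_k(s)|$. Partial fractions and (\ref{roots}) give
\begin{equation}\label{wk}
W_k(s)\le C\Big(\frac{\omega_k^{1-2\theta}}{|s+a_k|}+\frac1{|s+b_k|}\Big)\quad(k\ge k_0),\qquad
\|\cR(s)\|\le\sup_k\frac1{|s+a_k|}+3\|W(s)\|.
\end{equation}
For $k<k_0$ we have $W_k(s)=O(1/|s|)$ as $s\to\infty$.

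Let $B\in\cL(\cH,H)$. We say that $\alpha>0$ is {\em $M$-regular for $B$} if $\cR_\alpha:=\sup_{\re s=-\alpha}\|\cR(s)\|$ is finite and, on the line $\re s=-\alpha$, the operator $I+BW(s)$ is invertible and
\[
\|W(s)(I+BW(s))^{-1}\|\le M .
\]

\begin{lemma}\label{res}
Let $\nu=(2\theta-1)/(2-2\theta)$.
\begin{enumerate}
\item[(i)] There are $M$ and $\rho_0$ such that for every $B$ with $\|B\|\le R$ and every $\rho\ge\rho_0$, some $\alpha\in[\rho,4\rho]$ is $M$-regular for $B$ and satisfies $\cR_\alpha\le M\rho^\nu$.
\item[(ii)] For fixed $B$, the numbers $\alpha$ which are $M'$-regular for some $M'$ are dense in $(0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf 1.} We first find a strip in which only boundedly many modes matter. Let $\rho$ be large and $h=\rho^{-\nu}$. Let $\mathcal Z$ be the family of roots with real part in $[\rho,4\rho]$, counted with multiplicity. Give a root $\zeta$ the weight $h_\zeta=h$ if it is an $a_k$, and $h_\zeta=1$ if it is a $b_k$. By (A) and (\ref{roots}), $\mathcal Z$ contains at most $C\rho^{1/(2-2\theta)}=C\rho/h$ roots $a_k$, and for these $\omega_k^{1-2\theta}\asymp h$. It contains at most $C\rho^{1/(2\theta)}$ roots $b_k$. So, by (\ref{wk}), there is $C_0\ge1$ independent of $\rho$ such that
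\begin{equation}\label{wk2}
\sum_{\zeta\in\mathcal Z}h_\zeta\le C_0\rho,\qquad
W_k(s)\le\frac{C_0}\rho+C_0\sum_{\zeta\in\mathcal Z_k}\frac{h_\zeta}{|s+\zeta|}
\quad\mbox{if }\ 2\rho-1\le-\re s\le3\rho+1 .
\end{equation}
Here $\mathcal Z_k$ consists of those roots of the mode $k$ which belong to $\mathcal Z$.

Put $\epsilon=1/(4R)$, $r_0=1/(16C_0)$, $r_1=1+4C_0/\epsilon$, and fix an integer $n_0\ge16C_0r_1$. Let $n(\alpha,r)$ be the number of $\zeta\in\mathcal Z$ with $|\re\zeta-\alpha|\le rh_\zeta$. Then $\int n(\alpha,r)\,d\alpha\le2rC_0\rho$. Hence each of the sets $\{n(\cdot,r_0)\ge1\}$ and $\{n(\cdot,r_1)>n_0\}$ has measure at most $\rho/8$. If $\theta>1/2$, we also discard the $\alpha$ within distance $r_1$ of some $b_k\in\mathcal Z$; they form a set of measure $o(\rho)$. Choose $\alpha_0\in[2\rho,3\rho]$ outside all these sets.

Call the roots counted by $n(\alpha_0,r_1)$ {\em near}. There are at most $n_0$ of them, and all have weight $h$. Let $P$ be the orthoprojector in $H$ onto their modes. In the strip $S=\{|\re s+\alpha_0|<r_0h/2\}$ we have $|s+\zeta|\ge r_0h_\zeta/2$ for all $\zeta\in\mathcal Z$, and $|s+\zeta|\ge(r_1-1)h_\zeta$ if $\zeta$ is not near. For large $\rho$, (\ref{wk}) and (\ref{wk2}) give in $S$
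\[
\|W(s)\|\le C,\qquad\|\cR(s)\|\le C/h,\qquad\|W(s)(I-P)\|\le\epsilon .
\]
Moreover $\|W(s)\|\le\epsilon$ outside the bands $|\im(s+\zeta)|\le r_1h$, where $\zeta$ runs over the near roots.

{\bf 2.} In $S$ we factor
\[
I+BW=(I+BW(I-P))(I+T),\qquad T=(I+BW(I-P))^{-1}BWP.
\]
The function $T(s)$ is holomorphic and has rank at most $n_0$. It satisfies $\|T\|\le C$ in $S$ and $\|T\|\le1/3$ outside the bands. Thus $d(s)=\det(I+T(s))$ is holomorphic, $|d|\le C$ in $S$, and $|d|\ge(2/3)^{n_0}$ outside the bands. Cramer's rule on the span of the ranges of $T$ and $T^*$ gives $\|(I+T)^{-1}\|\le C/|d|$. All these constants are independent of $B$ and $\rho$. To prove (i) it remains to find a vertical line in $S$ on which $|d|\ge\delta$, with $\delta>0$ independent of $B$ and $\rho$.

Translate and rescale $S$ to $\{|\re s|<1\}$. The bands then have a fixed height $h_0$, and we may assume that there are exactly $n_0$ of them. If there is no such $\delta$, there is a sequence of functions $d_j$ with the above bounds and with $\sup_x\inf_\tau|d_j(x+i\tau)|\to0$. Let $\tau_{j,l}$, $1\le l\le n_0$, be the ordinates of the centres of their bands. By Montel's theorem we may assume that $d_j(\cdot+i\tau_{j,l})\to d^{(l)}$ locally uniformly for each $l$. No $d^{(l)}$ vanishes identically, because $|d_j|\ge(2/3)^{n_0}$ at some point of the imaginary axis within distance $n_0h_0$ of $i\tau_{j,l}$. Choose $x\in(-1,1)$ such that no $d^{(l)}$ has a zero with real part $x$. Then $|d_j(x+i\tau)|$ is bounded below for large $j$, both inside and outside the bands. This is a contradiction.

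{\bf 3.} The real parts of the roots form a discrete set. Take a closed vertical strip containing none of the points $-a_k,-b_k$. By (\ref{wk}), $W(s)$ is holomorphic and compact there, $\|W(s)\|\to0$ as $|\im s|\to\infty$, and $\cR(s)$ is bounded. By the analytic Fredholm theorem, $I+BW(s)$ is invertible at all but finitely many points of the strip. This proves (ii).
\end{proof}

\subsection{A backward estimate}
For a solution of (\ref{lin}) on $\R$ put $\chi(Z)=\limsup_{t\to-\infty}|t|^{-1}\ln\|Z(t)\|$.

\begin{proposition}\label{back}
For each $\beta\ge0$ there are $\beta^*\ge\beta$ and $C_\beta$ with the following property. For any two trajectories $y_1,y_2$ in $\Ac$ and any solution $Z$ of (\ref{lin}), (\ref{B}) with $\chi(Z)\le\beta$,
\begin{gather}
\|Z(t')\|\le C_\beta e^{\beta^*(t-t')}\|Z(t)\|,\qquad t'\le t,\label{bwd}\\
\|Q_NZ(t)\|\le C_\beta\lambda_{N+1}^{\theta-1}\|Z(t)\|,\qquad t\in\R,\ N\ge1.\label{tail}
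\end{gather}
\end{proposition}

We first treat one interval on which $B(t)$ is almost constant.

\begin{lemma}\label{step}
Let $Z$ solve (\ref{lin}) on $\R$, with $\|B(t)\|\le R$, and let $\|B_0\|\le R$.
\begin{enumerate}
\item[(i)] Let $\alpha>\chi(Z)$ be $M'$-regular for $B_0$, and let $\|B(\cdot)-B_0\|\le1/(2M')$ on $(-\infty,t]$. Then
\[
\|Z(t')\|\le Ce^{\alpha(t-t')}\|Z(t)\|,\qquad t'\le t,
\]
where $C$ depends only on upper bounds for $R$, $M'$, $\alpha$ and $\cR_\alpha$.
\item[(ii)] Let $M$ be as in Lemma~\ref{res}(i), and let $0<\tau\le1$ and $t\ge t_0+3\tau$. Suppose that $\|B(\cdot)-B_0\|\le1/(2M)$ on $[t_0,t]$ and that $\|Z(t_0)\|\le D\|Z(t_0+3\tau)\|$. Then
\[
\|Z(t')\|\le Ce^{\beta'(t-t')}\|Z(t)\|,\qquad t_0\le t'\le t,
\]
where $C$ and $\beta'$ depend on $R$, $\tau$, $D$, but not on $Z$, $B$, $B_0$, $t_0$, $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha$ be $M'$-regular for $B_0$, and write $\|\cdot\|_\alpha$ for the norm in $L_2(\R,e^{2\alpha t}dt)$. Suppose that
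\[
Y_t=\cG Y+(0;g-B_0Y)+\Psi
\]
and that $Y,g,\Psi$ have finite weighted norms. Take the two-sided Laplace transform on $\re s=-\alpha$, mode by mode. With $q=\hat g-B_0\hat Y$ we get $\hat Y=Wq+\cR\hat\Psi$, hence $(I+B_0W)q=\hat g-B_0\cR\hat\Psi$. Plancherel's theorem gives
\begin{equation}\label{carl}
\|Y\|_\alpha\le M'\|g\|_\alpha+(1+M'R)\cR_\alpha\|\Psi\|_\alpha .
\end{equation}
Let $\psi$ be the piecewise linear function which equals $1$ on $[t_0+\tau,t]$ and $0$ outside $(t_0,t+\tau)$. In case (i) we take $t_0=-\infty$ and $\tau=1$. Apply (\ref{carl}) to $Y=\psi Z$, with $g=\psi(B_0-B)Z$ and $\Psi=\psi'Z$. Where $\psi=1$ we have $M'|g|\le\frac12\|Z\|$, and this part is absorbed by the left side. On the rest of the support we use (\ref{fwd}). With $J(\xi)=e^{\alpha\xi}\|Z(\xi)\|$ we obtain
\begin{equation}\label{three}
\|J\|_{L_2(t_0+\tau,t)}\le C(R,M',\tau)(1+\cR_\alpha)e^{\alpha\tau}\big(J(t_0)+J(t)\big),
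\end{equation}
where $J(t_0)$ is absent in case (i). By (\ref{fwd}) we also have, for every $t'$,
\begin{equation}\label{low}
\|J\|_{L_2(t'-\tau,t')}\ge\tau^{1/2}e^{-(\alpha+R)\tau}J(t').
\end{equation}
These two inequalities prove (i).

In case (ii) we take $M'=M$ and $\alpha\in[\rho,4\rho]$ from Lemma~\ref{res}(i). By (\ref{low}) with $t'=t_0+3\tau$, the left side of (\ref{three}) is at least $\tau^{1/2}e^{-R}D^{-1}e^{2\alpha\tau}J(t_0)$. The coefficient of $J(t_0)$ on the right is at most $C\rho^\nu e^{\alpha\tau}$. So for a large $\rho=\rho(R,\tau,D)$ this term is absorbed, and
\[
J(t_0)+\|J\|_{L_2(t_0+\tau,t)}\le C(R,\tau,D)J(t).
\]
This gives $J(t')\le CJ(t)$, by (\ref{fwd}) if $t'\le t_0+2\tau$ and by (\ref{low}) otherwise. Take $\beta'=4\rho$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{back}.}
Let $\ell(t)=\Lambda(y_1(t))+\Lambda(y_2(t))$. This function is nonincreasing and bounded. Since $\|y_t\|_w$ is bounded on $\Ac$, it has a modulus of continuity independent of $y_1,y_2$. By (\ref{length}) and the uniform continuity of $B(\cdot,\cdot)$, there is $\delta>0$ such that
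\[
|\ell(t)-\ell(t')|\le2\delta\quad\Longrightarrow\quad\|B(t)-B(t')\|\le1/(2M).
\]
Choose $\tau\le1$ so that $\ell$ varies by at most $\delta$ on intervals of length $3\tau$. Divide $\R$ by points $t_1<\dots<t_n$ into intervals on each of which $\ell$ varies by at most $\delta$, and put $t_{n+1}=+\infty$. The numbers $\delta$, $\tau$ and an upper bound for $n$ do not depend on $y_1,y_2$.

Lemma~\ref{res}(i) with $\rho=\max(\rho_0,\beta+1)$ and Lemma~\ref{step}(i) with $B_0=B(t_1)$ give (\ref{bwd}) for $t\le t_1$. Suppose that (\ref{bwd}) holds for $t\le t_i$ with some constants. Then Lemma~\ref{step}(ii) applies with $t_0=t_i-3\tau$, $B_0=B(t_i)$ and any finite $t\in[t_i,t_{i+1}]$. So (\ref{bwd}) holds for $t\le t_{i+1}$, with new constants determined by the old ones. After a bounded number of steps we obtain (\ref{bwd}) on $\R$.

On the $k$th mode, $k\ge k_0$, we have
\[
e^{t\cG}=(b_k-a_k)^{-1}\big[e^{-a_kt}(\cG+b_k)-e^{-b_kt}(\cG+a_k)\big].
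\]
By (\ref{roots}), $\|Q_Ne^{t\cG}\|\le C\exp(-c\lambda_{N+1}^{1-\theta}t)$ for $N\ge k_0$. Duhamel's formula on $[t-1,t]$ gives $\|Q_NZ(t)\|\le C\lambda_{N+1}^{\theta-1}\max_{[t-1,t]}\|Z\|$, and (\ref{bwd}) yields (\ref{tail}). For $N<k_0$ it suffices to enlarge $C_\beta$.\hfill$\square$

\subsection{Completion of the proof of Theorem~\ref{th1}}\label{compl}
{\bf 1.} The difference of two trajectories in $\Ac$ is bounded. So (\ref{fwd}) and Proposition~\ref{back} with $\beta=0$ give statements (1) and (2). In particular, each $y\in\Ac$ lies on exactly one trajectory $y(t)$ in $\Ac$ with $y(0)=y$. It depends continuously on $y$, locally uniformly in $t$.

\smallskip\noindent
{\bf 2.} To pass from Lipschitz to $C^1$ we construct a closed family of linear spaces which contains all limits of secants, in the spirit of Glaeser \cite{Gl}. Let $c_1>\dots>c_m$ be the values of $\Lambda$ on $\cN$. Define $j(y)$ by
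\[
c_{j(y)}=\Lambda(y(-\infty))=\sup_t\Lambda(y(t)).
\]
The supremum is lower semicontinuous in $y$. Hence $y_n\to y$ implies $j(y_n)\le j(y)$ for large $n$. In the notation of Proposition~\ref{back}, put $\beta_0=0$ and $\beta_{j+1}=\beta_j^*$. Set
\[
E(y)=\big\{Z(0):\ Z\mbox{ solves (\ref{lin}) with }B(t)=f'(y(t)),\ \ \chi(Z)\le\beta_{j(y)}\big\}.
\]
This is a linear space. By (\ref{tail}), all elements of all the spaces $E(y)$, and all differences of points of $\Ac$, satisfy
\begin{equation}\label{cone}
\|Q_NZ\|\le\eps_N\|Z\|,\qquad\eps_N=C\lambda_{N+1}^{\theta-1}.
\end{equation}
The unit vectors satisfying (\ref{cone}) for all $N$ form a compact set. We claim:
\begin{enumerate}
\item[(a)] if $y_n\ne y_n'$ both tend to $y$, then every limit point of $(y_n-y_n')/\|y_n-y_n'\|$ lies in $E(y)$;
\item[(b)] if $y_n\to y$, then every limit point of a sequence of unit vectors from $E(y_n)$ lies in $E(y)$.
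\end{enumerate}
In both cases the vectors are values $Z_n(0)$ of solutions of (\ref{lin}) whose coefficients $B_n(t)$ converge to $f'(y(t))$ locally uniformly. By (\ref{bwd}) and (\ref{tail}), $\{Z_n(t)\}$ is precompact for each $t\le0$. So a subsequence converges locally uniformly to a solution $Z$ of the limit equation, and we have to show that $\chi(Z)\le\beta_{j(y)}$.

In case (a), (\ref{bwd}) gives $\chi(Z)\le\beta_1$, which is enough. In case (b) we may assume that $j(y_n)=j$ is constant. Then (\ref{bwd}) gives $\chi(Z)\le\beta_{j+1}$, which is enough if $j<j(y)$.

Let $j=j(y)$. Put $B_0=f'(y(-\infty))$ and take any $\alpha>\beta_j$ which is $M'$-regular for $B_0$ for some $M'$. By (\ref{length}),
\begin{equation}\label{same}
\int_{-\infty}^{t_*}\|(y_n)_t\|_w\,dt\le c_j-\Lambda(y_n(t_*))\longrightarrow c_j-\Lambda(y(t_*))\qquad(n\to\infty),
\end{equation}
and the limit tends to zero as $t_*\to-\infty$. So for a suitable $t_*$ and all large $n$ we have $\|B_n(\cdot)-B_0\|\le1/(2M')$ on $(-\infty,t_*]$. Lemma~\ref{step}(i) gives $\|Z_n(t)\|\le Ce^{\alpha(t_*-t)}\|Z_n(t_*)\|$ for $t\le t_*$, uniformly in $n$. Hence $\chi(Z)\le\alpha$. By Lemma~\ref{res}(ii) we can let $\alpha\downarrow\beta_j$. This proves the claim.

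\smallskip\noindent
{\bf 3.} Fix $N$ with $\eps_N\le1/2$ and write $P=P_N$, $Q=Q_N$. Consider the closed convex sets
\[
\Xi(y)=\{K\in\cL(P\cH,Q\cH):\ \|K\|\le3\eps_N,\ \ KPZ=QZ\mbox{ for all }Z\in E(y)\}.
\]
By (\ref{cone}), the map $PZ\mapsto QZ$ is well defined on $PE(y)$. Extended by zero on the orthogonal complement, it is an element of $\Xi(y)$ of norm at most $2\eps_N$. By convexity, the elements of norm less than $3\eps_N$ are dense in $\Xi(y)$.

Let $K$ be such an element and let $y_n\to y$. By (b) and compactness, the norm of $Q-KP$ on $E(y_n)$ tends to zero. Add to $K$ the map $PZ\mapsto(Q-KP)Z$ on $PE(y_n)$, again extended by zero. For large $n$ we get $K_n\in\Xi(y_n)$ with $K_n\to K$. Thus $\Xi$ is lower semicontinuous. By Michael's theorem \cite{Mi}, a lower semicontinuous mapping from a metric space to the nonempty closed convex subsets of a Banach space has a continuous selection. Let $K(y)\in\Xi(y)$ be one.

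By (a), compactness and (\ref{cone}),
\[
Q(y'-y)=K(y)P(y'-y)+o(\|P(y'-y)\|)
\]
uniformly for $y,y'\in\Ac$. Since $f(y')-f(y)=B(y',y)(y'-y)$, we also have
\[
Pf(y')-Pf(y)=Pf'(y)(I+K(y))P(y'-y)+o(\|P(y'-y)\|).
\]
These are the hypotheses of Whitney's $C^1$ extension theorem on the compact set $P\Ac\subset\R^{2N}$. The theorem holds for mappings into normed spaces \cite[3.1.14]{Fed}. It provides $C^1$ mappings, which we cut off away from $P\Ac$, such that for $y\in\Ac$
\begin{equation}\label{jet}
\Phi_N(Py)=Qy,\qquad f_N(Py)=Pf(y),\qquad f_N'(Py)=Pf'(y)(I+K(y)).
\end{equation}
The projection of each trajectory in $\Ac$ solves (\ref{ode}), and solutions of (\ref{ode}) are unique. This proves (3) and (4).

\smallskip\noindent
{\bf 4.} Let $(z;w)=y_1-y_2$. Summing (2) over dyadic blocks of eigenvalues gives $|z|_{1+\eta}+|w|_\eta\le C\|(z;w)\|$ for $\eta<2-2\theta$. Interpolation then gives $\|(z;w)\|\le C(|z|+|w|)$. Any $g\in H_\eta$ is the sum of an element of the common kernel of the $l_j$ and an element of $H_\eta$-norm at most $C'\max_j|l_j(g)|$. Hence $|g|\le\eps_0|g|_\eta+C''\max_j|l_j(g)|$. Applying this to $z$ and $w$ with small $\eps_0$ proves (5).\hfill$\square$

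\subsection{Proof of Theorem~\ref{th2}}
We use $f_N$ from (\ref{jet}). The set $\cN$ is finite. Fix $e=(\phi;0)\in\cN$ and put
\[
B_0=f'(e),\qquad B_1=P_NB_0(I+K(e))P_N,\qquad B_\xi=(1-\xi)B_0+\xi B_1 .
\]
The operators $\cG_\xi=\cG-(0;B_\xi\,\cdot)$, $0\le\xi\le1$, have compact resolvent. A point $s$ with $\re s\ge0$ is an eigenvalue of $\cG_\xi$ exactly when $I+B_\xi W(s)$ is not invertible.

The operator $\cG_0$ has no eigenvalue $i\tau$ with $\tau\in\R$. For $\tau=0$ this is hyperbolicity. For $\tau\ne0$, the imaginary part of the eigenvalue equation multiplied by $z$ gives $\gamma|z|_\theta^2+\re(G_v(\phi,0)z,z)=0$, so $z=0$ by (D).

In the half-plane $\re s\ge0$ the operators $W(s)$ are compact, depend continuously on $s$, and tend to zero at infinity. Together with $\|K(e)\|\le3\eps_N$, this gives $\|(B_1-B_0)W(s)\|\to0$ as $N\to\infty$, uniformly in that half-plane. So for large $N$ no $\cG_\xi$ has imaginary spectrum, and the unstable spectrum stays bounded. Its total multiplicity $i(e)$ is therefore independent of $\xi$. The operator $\cG_1$ is the direct sum of the stable operator $Q_N\cG$ and the linearization of (\ref{ode}) at $P_Ne$. Thus $P_Ne$ is a hyperbolic equilibrium of (\ref{ode}) of index $i(e)$.

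The local unstable manifold of $e$ for (\ref{eq}) has dimension $i(e)$ \cite[Section 5.2]{Henry} and lies in $\Ac$. The projector $P_N$ maps it continuously and injectively into the local unstable manifold of $P_Ne$, which has the same dimension. By invariance of domain, the image is a neighbourhood of $P_Ne$ in the latter. Since $P_N\Ac$ is invariant, it contains the whole unstable manifold of $P_Ne$.

We claim that a negative semi-orbit of (\ref{ode}) which stays close enough to $P_N\Ac$ lies in $P_N\Ac$. Otherwise there are negative semi-orbits within distance $1/n$ of this set and not in it. We use three standard facts \cite{Conley,HSZ}:
\begin{itemize}
\item limit sets of bounded semi-orbits are internally chain transitive;
\item so are Hausdorff limits of such sets;
\item in a compact flow with finitely many equilibria and a strict Lyapunov function, every such set is a single equilibrium.
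\end{itemize}
The function $\Lambda$ gives a strict Lyapunov function on $P_N\Ac$. So, along a subsequence, the $\alpha$-limit sets of our semi-orbits shrink to some $P_Ne$. By hyperbolicity they equal $\{P_Ne\}$ for large $n$. The semi-orbits then lie on the unstable manifold of $P_Ne$, a contradiction.

Thus $P_N\Ac$ is the maximal invariant set in a compact neighbourhood, and every boundary point leaves this neighbourhood in negative time. Such a set is an attractor \cite[Section II.5]{Conley}.\hfill$\square$

\subsection{Proof of Theorem~\ref{th3}}
Write (\ref{KV}) as $u_{tt}+\gamma\cA u_t+\cA u+m(t)Lu=p$ with $m=\kappa(Lu,u)-\Gamma$, and put $a=1/\gamma$. We shall find a trajectory which approaches a stable equilibrium along higher and higher modes.

\smallskip\noindent
{\bf 1. A connecting orbit.} Choose $r\ge1$ such that $\mu_1(1+6r^2)$ is not an eigenvalue of $L$. Let
\[
\Gamma=\mu_1(1+7r^2),\qquad p_0=6r^3\mu_1^2\kappa^{-1/2}e_1 .
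\]
For $p=p_0$ the function $u=\kappa^{-1/2}b(t)e_1$ is a solution if
\[
b''+\gamma\mu_1^2b'+\mu_1^2(b+2r)(b+r)(b-3r)=0,
\]
and then $m=\mu_1(b^2-1-7r^2)$. If $\gamma\ge\mu_1^{-2}+20r^2$, the triangle $\{b\ge-r,\ 0\le b'\le3r-b\}$ is positively invariant, as one checks on its three sides. So an unstable separatrix of the saddle $b=-r$ increases to $b=3r$. Along it
\begin{equation}\label{sign}
m(t)<m(+\infty)=\mu_1(2r^2-1).
\end{equation}

At the saddle, the eigenvalues of $\cA+F'$ are $-4r^2\mu_1^2$ and $\mu_k(\mu_k-\mu_1(1+6r^2))$, $k\ge2$. None is zero. The operators $(1+i\gamma\tau)\cA+F'-\tau^2$, $\tau\in\R$, are therefore injective, and they are Fredholm of index zero. So the generator of the linearized semigroup, which is analytic, has no imaginary spectrum. Hence the saddle and its local unstable manifold persist and vary continuously with $p$, by the Lyapunov--Perron construction \cite[Section 5.2]{Henry}. For $p$ near $p_0$ we obtain trajectories $y_p$ in $\Ac_p$ which converge to the connecting orbit $y_{p_0}$ as $p\to p_0$, uniformly on every half-line $(-\infty,T]$.

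The equilibrium $b=3r$ also persists. We denote it by $e=(\phi;0)$, and the value of $m$ there by $m_*$. For $p$ near $p_0$ we have $m_*\ge\mu_1/2$, and
\[
K:=F'(\phi)=m_*L+2\kappa(L\phi,\cdot)L\phi
\]
satisfies $0\le K\le C_0\cA$ with $C_0$ independent of $p$ and $\gamma$. Let $Z=(z;z_t)=y_p-e$. Then
\begin{equation}\label{z}
z_{tt}+\gamma\cA z_t+(\cA+K)z=h,\qquad|h|\le C|z|_1^2,\qquad m-m_*=2\kappa(L\phi,z)+\kappa(Lz,z).
\end{equation}

\noindent
{\bf 2. The rate of decay.} Let $c=(C_0+3)a$ and $S=c\gamma\cA-c^2-\cA-K$. For large $\gamma$ we have $c^2\le\lambda_1$, so $S\ge\cA$. This and the condition in Step 1 define $\gamma_0$. Put $w=z_t+cz$ and $\|Z\|_*^2=(Sz,z)+|w|^2$. This norm is equivalent to $\|Z\|$, uniformly in $p$. Equation (\ref{z}) becomes
\[
z_t=w-cz,\qquad w_t=Sz-(\gamma\cA-c)w+h .
\]
Use the identity $(c-a)(\gamma\cA-c-a)-S=K+a^2$ and complete the square. With $\xi=z_t+az$ we get
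\begin{equation}\label{id}
\frac12\frac d{dt}\|Z\|_*^2+a\|Z\|_*^2+\mathcal D(Z)=(h,w),\qquad
\mathcal D(Z)=\frac{(S\xi,\xi)+((K+a^2)w,w)}{c-a}\ge0 .
\end{equation}
Since $|(h,w)|\le C\|Z\|_*^3$, there is $\delta_0>0$ independent of $p$ such that
\begin{equation}\label{dec}
\|Z(T)\|_*<\delta_0\quad\Longrightarrow\quad\|Z(t)\|_*\le2e^{-a(t-T)}\|Z(T)\|_*\quad(t\ge T).
\end{equation}

Suppose that $Z(t)\to0$ and that, for some $N$ and $C$,
\begin{equation}\label{hyp}
\|Z(t)\|\le C\|P_NZ(t)\|\quad\mbox{for all large }t.
\end{equation}
Both $z$ and $z_t$ are linear combinations of $\xi$ and $w$. So $\|P_NZ\|^2\le C_N(|z|^2+|z_t|^2)\le C_N'\mathcal D(Z)$, and (\ref{id}) gives
\begin{equation}\label{fast}
\|Z(t)\|=O(e^{-\alpha t})\quad(t\to+\infty)\qquad\mbox{for some }\alpha>a.
\end{equation}
In this case the integral
\[
I=\int_\R e^{at}(m(t)-m_*)\,dt
\]
converges absolutely. For $p=p_0$, (\ref{hyp}) holds with $N=1$, and $I<0$ by (\ref{sign}).

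\smallskip\noindent
{\bf 3. For $p$ near $p_0$, (\ref{fast}) implies $I<0$.} Assume (\ref{fast}), and let $\|Z(T)\|_*<\delta_0$. Multiply (\ref{z}) by $e^{at}$ and integrate over $(T,\infty)$. With $\hat z=\int_T^\infty e^{at}z\,dt$, the terms containing $\cA\hat z$ cancel because $a\gamma=1$. We get
\[
(K+a^2)\hat z=e^{aT}\big(z_t-az+\gamma\cA z\big)(T)+\int_T^\infty e^{at}h\,dt\quad\mbox{in }H_{-1}.
\]
Pair this with $(K+a^2)^{-1}L\phi$. This vector equals $(m_*L+a^2)^{-1}L\phi$ times a number in $(0,1]$, so it is bounded in $H_1$ uniformly in $p$. By (\ref{dec}) we obtain $|(L\phi,\hat z)|\le Ce^{aT}\|Z(T)\|_*$. The last formula in (\ref{z}) then gives
\begin{equation}\label{Itail}
\Big|\int_T^\infty e^{at}(m-m_*)\,dt\Big|\le C_1e^{aT}\|Z(T)\|_* ,
\end{equation}
with $C_1$ independent of $p$, $T$ and $\alpha$.

For $p=p_0$ we have $I<0$ and $e^{aT}\|Z(T)\|_*\to0$. So we can fix $T$ such that
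\[
\|Z(T)\|_*<\delta_0,\qquad\int_{-\infty}^Te^{at}(m-m_*)\,dt+C_1e^{aT}\|Z(T)\|_*<0 .
\]
By Step 1 these inequalities persist for $p$ in a neighbourhood $\mathcal O$ of $p_0$. For $p\in\mathcal O$ we conclude from (\ref{dec}) that $Z(t)\to0$, and from (\ref{Itail}) that (\ref{fast}) implies $I<0$.

\smallskip\noindent
{\bf 4. If $p$ has infinitely many modes, (\ref{fast}) implies $I=0$.} The coefficient $z_k=(z,e_k)$ solves
\begin{equation}\label{zk}
z_k''+\gamma\mu_k^2z_k'+(\mu_k^2+m\mu_k)z_k=-(m-m_*)\frac{(p,e_k)}{\mu_k+m_*}.
\end{equation}
The function $\psi_k=\exp\int_0^t\varrho_k$ solves the adjoint homogeneous equation if
\[
\varrho_k'=\mu_k^2(\gamma\varrho_k-1)-m\mu_k-\varrho_k^2 .
\]
Let $C_2=a(1+\sup|m|)$. For large $k$ the right side is positive at $\varrho_k=a+C_2/\mu_k$ and negative at $\varrho_k=a-C_2/\mu_k$. So the interval between these values is invariant in negative time. Start in it at $t=n$ and let $n\to\infty$. A subsequence converges to a solution on $\R$ with $|\varrho_k-a|\le C_2/\mu_k$.

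Multiply (\ref{zk}) by $\psi_k$ and integrate over $\R$. For large $k$ the boundary terms vanish, at $-\infty$ because $Z$ is bounded and at $+\infty$ by (\ref{fast}). Hence $\int_\R\psi_k(m-m_*)\,dt=0$ whenever $k$ is large and $(p,e_k)\ne0$. Letting $k\to\infty$ along such indices gives $I=0$ by dominated convergence.

\smallskip\noindent
{\bf 5. Conclusion.} For the loads in the theorem, Steps 3 and 4 show that (\ref{fast}) is false. Hence (\ref{hyp}) fails for all $N$ and $C$. So there are $t_n\to\infty$ with $\|P_nZ(t_n)\|<\|Z(t_n)\|/n$, and the points $y_n=y_p(t_n)$ satisfy (\ref{weak}).

If $\Psi$ maps $\cH$ into a finite-dimensional space and is differentiable at $e$, then (\ref{weak}) gives $\Psi(y_n)-\Psi(e)=o(\|y_n-e\|)$. On a Lipschitz graph over a finite-dimensional subspace some finite rank projector is bi-Lipschitz. The same holds near any point of a finite-dimensional $C^1$ submanifold. Thus neither can contain $\Ac_p$.\hfill$\square$

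\section{Applications}\label{s5}
\subsection{Plate models}
\begin{corollary}
Let $\Omega\subset\R^2$ be any smooth bounded domain, let $p\in L_2(\Omega)$ be any load, and let $\gamma,\theta$ be as in (D). The conclusions of Theorem~\ref{th1} hold for the global attractors of the von Karman and Berger models. They hold for the Kirchhoff model if $q,r$ are even integers and $\varphi$ is real analytic, and also if $q,r\in\{0\}\cup(1,\infty)$, $\varphi\in C^1$ and all equilibria are hyperbolic. Theorem~\ref{th2} applies to the von Karman and Berger models whenever the equilibria are hyperbolic.
\end{corollary}
\begin{proof}
Condition (A) is Weyl's bound $\mu_k\ge ck$. The attractor is admissible by Theorem~\ref{thCK}. All three forces are potential, see \cite[Section 5.1]{CK}.

{\sc Damping.} Since $H_1\subset C(\overline\Omega)$, the mapping $(u;v)\mapsto\sigma(u)v$ is $C^1$ from $\cH$ into $H$.

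{\sc Von Karman and Berger forces.} Both are continuous cubic polynomials from $H_1$ into $H$. For the Berger force this is clear. For the von Karman force it follows from the sharp regularity of the Airy function \cite[Section 1.4]{CLbook}: the solution $v\in H_0^2(\Omega)$ of $\Delta^2v=-[u,w]$ satisfies $\|v\|_{W^{2,\infty}}\le C\|u\|_{H^2}\|w\|_{H^2}$. So $f\in C^1(\cH,H)$ and $\Pi$ is a polynomial. Remark~\ref{rem} gives (L).

{\sc Kirchhoff force.} Here $F(u)=-{\rm div}\,\Theta'(\nabla u)+\varphi(u)-p$, where $\Theta\in C^3(\R^2)$ has derivatives of polynomial growth. Thus
\[
F'(u)z=-\sum_{i,j}\Theta_{ij}(\nabla u)z_{x_ix_j}-\sum_{i,j,l}\Theta_{ijl}(\nabla u)u_{x_ix_j}z_{x_l}+\varphi'(u)z .
\]
The norm of $u$ in $H_{1+\eps}$ controls $\nabla u$ in $C(\overline\Omega)$ and $D^2u$ in $L_s$ for some $s>2$. The norm of $z$ in $H_1$ controls $\nabla z$ in every $L_s$ with $s<\infty$. This gives (F). If $q,r$ are even and $\varphi$ is analytic, then $\Pi$ is analytic on $H_1$. In both cases Remark~\ref{rem} gives (L).
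\end{proof}
Together with Theorem~\ref{th3}, this settles the question for the Berger plate in the range $1/2<\theta\le1$: the reduction holds for all loads and parameters if and only if $\theta<1$.

\subsection{Reaction--diffusion equations}
For first order gradient flows the frozen operators are self-adjoint, and no condition on the density of the spectrum is needed. Let $\Omega\subset\R^d$ be a smooth bounded domain, $d\ge1$, and consider
\begin{equation}\label{rd}
u_t-\Delta u+\varphi(u)=0,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $\varphi\in C^2(\R)$ and $\varphi(s)s>0$ for large $|s|$. The global attractor $\Ac$ consists of all trajectories bounded in $L_\infty(\R\times\Omega)$. It is compact in $W^{2,s}(\Omega)$ for every $s<\infty$. Now $\cH=H=L_2(\Omega)$, and $\mu_k$, $P_N$ refer to $L=-\Delta$.

\begin{theorem}\label{th4}
Let $\varphi$ be real analytic, or let all equilibria be hyperbolic. Then
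\[
|Q_N(u_1-u_2)|\le C\mu_{N+1}^{-1/2}|u_1-u_2|,\qquad u_1,u_2\in\Ac .
\]
For all large $N$ the attractor lies on a $C^1$ graph over $P_NH$, and $P_N$ conjugates the flow on $\Ac$ with the flow on $P_N\Ac$ of a system $x_t+Lx+f_N(x)=0$ with $f_N\in C^1$.
\end{theorem}
\begin{proof}
The energy $V$ decreases at the rate $|u_t|^2$. In a $W^{2,s}$-neighbourhood of each equilibrium, with $s$ large, it satisfies $|V(u)-V(\phi)|^{1-\vartheta}\le C|Lu+\varphi(u)|$; for the analytic case see \cite{Simon,Jen}. The proof of Lemma~\ref{len}, with $U=V$ and $\varrho=|u_t|$, gives (\ref{length}) with $\|\cdot\|_w=|\cdot|$.

Equation (\ref{lin}) is replaced by
\[
z_t+Lz+bz=0,\qquad b=\int_0^1\varphi'(u_2+\xi(u_1-u_2))\,d\xi ,
\]
and $b$ is continuous from $\Ac\times\Ac$ into $L_\infty(\Omega)$. The function $u_t$ solves a heat equation with a bounded potential, so $\|u_t(t)\|_{L_\infty}\le C|u_t(t-1)|$. Therefore
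\begin{equation}\label{var}
\omega(t):=\int_{-\infty}^t\|b_t\|_{L_\infty}d\tau\le C\sum_{i=1,2}\int_{-\infty}^t|(u_i)_t|\,d\tau\le C_* .
\end{equation}

For a nonzero solution $z$ consider the Dirichlet quotient $q=((L+b)z,z)/|z|^2$, as in \cite{AN67,FS}. By forward uniqueness it is defined for all sufficiently negative $t$. As long as $z\ne0$,
\[
(\ln|z|)'=-q,\qquad q'=\frac{(b_tz,z)-2|(L+b-q)z|^2}{|z|^2}\le\|b_t\|_{L_\infty}.
\]
Thus $q-\omega$ is nonincreasing. Its limit at $-\infty$ exists, possibly as $+\infty$, and equals $\chi(z)$ by the first identity. If $\chi(z)\le\beta$, it follows that $z$ never vanishes and
\begin{equation}\label{quot}
q(t)\le\beta+\omega(t)\le\beta+C_* .
\end{equation}
This gives (\ref{bwd}) with $\beta^*=\beta+C_*$. It also gives $(Lz,z)\le C_\beta|z|^2$, hence (\ref{tail}) with $\mu_{N+1}^{-1/2}$ in place of $\lambda_{N+1}^{\theta-1}$.

Steps 1--3 of Section~\ref{compl} now apply with one change. In the case $j=j(y)$ of Step 2 we use (\ref{quot}) instead of Lemma~\ref{step}(i). Given $\alpha>\beta_j$, relations (\ref{same}), (\ref{var}) and (\ref{quot}) show that the quotients of the solutions $Z_n$ are at most $\alpha$ on a common half-line $(-\infty,t_*]$ for all large $n$. Hence $\chi(Z)\le\alpha$, as required.
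\end{proof}
For example, the theorem applies to the Allen--Cahn equation $u_t=\Delta u+\lambda(u-u^3)$ for every $\lambda>0$, in every smooth bounded domain. For comparison, normally hyperbolic inertial manifolds can fail to exist for scalar reaction--diffusion equations with $x$-dependent nonlinearity in dimension four \cite{MSS}.

\end{document}
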